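\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumerate,hyperref}

\newcommand{\G}{\mathsf{G}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic theory of reaction-diffusion equations on networks]{Ergodic theory of stochastic reaction-diffusion equations on networks}
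\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behaviour of stochastic reaction-diffusion equations with polynomial reaction terms and dynamic Kirchhoff conditions on an arbitrary finite network. The multiplicative white noise has to be non-degenerate in a single vertex, or on a short piece of one edge, and may vanish everywhere else. There are then only finitely many ergodic invariant measures. The law of the solution approaches a mixture of them exponentially fast, uniformly in the initial value, and almost every trajectory synchronizes exponentially fast with one of finitely many stationary solutions. If only vertices carry noise, the ergodic measures correspond bijectively to minimal pairs of steady states which blow up in the noisy vertices. For the Allen--Cahn equation on a tree this yields a necessary and sufficient combinatorial condition for unique ergodicity at all reaction strengths. The proofs rest on an abstract gradient estimate for order preserving Markov semigroups, which requires neither controllability nor a H\"ormander condition.
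\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite connected graph with vertices $\mv_1,\dots,\mv_n$ and $m\geq1$ edges, each edge being a copy of $[0,1]$ that joins two different vertices. Let $\Gamma(\mv_i)$ consist of the indices of the edges meeting $\mv_i$, and let $\partial_ju(\mv_i)$ be the derivative of $u$ at $\mv_i$ in the direction pointing into the $j$th edge. Our subject is the behaviour as $t\to\infty$ of the system
\begin{equation}\label{eq:net}
\left\{\begin{aligned}
\dot u_j&=(c_ju_j')'-p_ju_j+f_j(x,u_j)+h_j(x,u_j)\frac{\partial w_j}{\partial t},&& x\in(0,1),\ j=1,\dots,m,\\
u_j(t,\mv_i)&=r_i(t),&& j\in\Gamma(\mv_i),\ i=1,\dots,n,\\
\dot r_i&=[Mr]_i+\sum_{j\in\Gamma(\mv_i)}\mu_jc_j(\mv_i)\partial_ju(t,\mv_i)+g_i(r_i)\dot\beta_i,&& i=1,\dots,n.
\end{aligned}\right.
\end{equation}
The cylindrical Wiener processes $w_j$ in $L^2(0,1;\mu_jdx)$ and the Brownian motions $\beta_i$ are independent. Each $f_j$ is a polynomial of odd degree at least three with negative leading coefficient, and $g_i,h_j$ are Lipschitz continuous. The main case to keep in mind is the one where $g_1\equiv1$ and all other noise coefficients vanish, so that one Brownian motion drives the whole network.

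Models of this kind come from the description of neuronal networks \cite{BMZ08}. Kov\'acs and Sikolya \cite{KS21} proved existence and uniqueness of continuous solutions of \eqref{eq:net} under growth conditions on the noise, and treated noise in the vertices alone as a case of separate interest. They also allow a first order term and random, time dependent coefficients, which we leave out. The Feller property for vertex noise in non-dynamic Kirchhoff conditions is shown in \cite{KS23}. Much less is known for large times. Fkirine, Kov\'acs and Sikolya \cite{FKS} study the linear equation. They prove the strong Feller property on trees in which all leaves but one are noisy, and show that it fails on equilateral stars with less noise. Unique invariant measures for nonlinear equations on networks are obtained in \cite{ADM13} and, on trees with white noise on some edges, in \cite{CDHW}. Both papers use dissipativity conditions. We know of no result that describes the invariant measures of a general multistable equation on a network forced in a few vertices.

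Two methods are available for very degenerate noise on Euclidean domains. The first, due to Hairer and Mattingly \cite{HM06,HM11}, compensates a perturbation of the initial value by a shift of the noise and leads to a gradient estimate for the transition semigroup. It needs the linearized equation to be approximately controllable. Liu, Xiang and Zhang \cite{LXZ} recently used it for the Allen--Cahn equation on an interval, with sufficiently many Brownian motions acting on a subinterval. On a network controllability can fail, because of modes that vanish wherever the noise acts. The second method uses the comparison principle \cite{CS04,FGS17,BS20}. In particular, Butkovsky and Scheutzow \cite{BS20} obtain exponential ergodicity with a single Brownian motion, under a condition saying that two copies of the process can exchange their order. Such a condition implies uniqueness of the invariant measure. On a network, however, junctions may block fronts \cite{MJ}, and we shall see that uniqueness is false in general.

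We show that the comparison principle by itself gives the gradient estimate. The noise may be unable to cancel a positive perturbation of the initial value, but it can always produce a response which is comparable to it in the order sense. A small fraction of the perturbation can therefore be removed in each unit of time. This suffices because the same comparison shows that perturbations do not grow in the mean. The abstract statements are Theorems \ref{theo:grad} and \ref{theo:decomp}.

For \eqref{eq:net} we obtain the following. Theorem \ref{theo:main} shows that one noisy vertex leaves only finitely many ergodic measures and gives uniform exponential convergence, on every graph and for arbitrarily unstable reaction terms. Theorem \ref{theo:sync} is the corresponding statement for trajectories. When only vertices carry noise and $M$ is diagonal, Theorem \ref{theo:class} identifies all ergodic measures by means of an ordinary differential equation. In particular, their number does not depend on the strength of the noise. Theorem \ref{theo:AC} shows that the Allen--Cahn equation on a tree is uniquely ergodic for all reaction strengths exactly when the noisy vertices take over the tree under the majority rule.

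Section \ref{sec:lin} provides the estimates for linear equations on $\G$, with two positivity results proved in Appendices \ref{app:A} and \ref{app:B}. Section \ref{sec:abs} contains the abstract theory and is independent of the network. In Section \ref{sec:srd} we verify its hypotheses for \eqref{eq:net} and prove the four theorems just described.

\section{The linear equation on a network}\label{sec:lin}

\subsection{Spaces and operators}

The following conditions are in force throughout.

\begin{assum}
We have $0<c_j\in C^1[0,1]$, $0\leq p_j\in C[0,1]$ and $\mu_j>0$. The real matrix $M$ is symmetric, its off-diagonal entries are nonnegative and its row sums are nonpositive.
\end{assum}

These are the conditions of \cite{KS21}, except that zero row sums are allowed. We regard $\G$ as a compact metric space with the measure $\lambda$ which is $\mu_jdx$ on the $j$th edge and has an atom of mass one in each vertex. Put $\mcE_q=L^q(\G,\lambda)$, with norm $\|\cdot\|_q$ and duality $\langle\cdot,\cdot\rangle$, and $\mcB=C(\G)$, with norm $\|\cdot\|_\infty$. On $H^1(\G)=\{u\in\mcB: u_j\in H^1(0,1)\text{ for all }j\}$ consider the form
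\[
\mathfrak a(u,w)=\sum_{j=1}^m\int_0^1(c_ju_j'w_j'+p_ju_jw_j)\,\mu_jdx-\sum_{i,l=1}^nM_{il}u(\mv_l)w(\mv_i).
\]
The associated self-adjoint operator $\mcA$ on $\mcE_2$ is defined on the continuous functions that are $H^2$ on each edge. It acts as $(c_ju_j')'-p_ju_j$ on the edges, and
\[
(\mcA u)(\mv_i)=\sum_lM_{il}u(\mv_l)+\sum_{j\in\Gamma(\mv_i)}\mu_jc_j(\mv_i)\partial_ju(\mv_i).
\]
By the Beurling--Deny criteria, $S_t=\e^{t\mcA}$ is positive and contractive on every $\mcE_q$, see \cite[Sec.~2 and App.~B]{KS21}.

Let $0<t\leq2$. The spectral theorem gives $\|S_tu\|_{H^1}\leq Ct^{-1/2}\|u\|_2$, and $\|u\|_\infty^2\leq C\|u\|_2\|u\|_{H^1}$ in one dimension. By duality and interpolation, $S_t\colon\mcE_q\to\mcB$ is compact and
\begin{equation}\label{eq:ultra}
\|S_tu\|_\infty\leq Ct^{-1/(2q)}\|u\|_q,\qquad 1\leq q\leq\infty.
\end{equation}
Thus $S_t$ has a symmetric kernel with
\begin{equation}\label{eq:kernel}
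0\leq \mathsf s_t(x,y)\leq Ct^{-1/2},\qquad\int_\G\mathsf s_t(x,y)^2\lambda(dy)\leq Ct^{-1/2}.
\end{equation}
Let $\mcD$ be the set of $u\in\mcB$ that are $C^2$ on each closed edge. It is dense in $\mcB$ and $\mcA\mcD\subset\mcE_\infty$, so $S$ is strongly continuous on $\mcB$.

\subsection{Convolutions}

The processes $w_j$ and $\beta_i$ form a cylindrical Wiener process $W$ in $\mcE_2$, that is, a white noise with intensity $dt\,\lambda(dx)$. Let $(\mathscr F_t)$ be its augmented filtration. For a predictable random field $\phi$ we write
\[
S*\phi(t)=\int_0^tS_{t-s}\phi_s\,ds,\qquad S\diamond\phi(t,x)=\int_0^t\!\!\int_\G\mathsf s_{t-s}(x,y)\phi_s(y)\,W(ds,dy).
\]
For $q\geq2$ the inequalities of Burkholder and Minkowski give
\begin{equation}\label{eq:BDG}
\Big\|\iint\phi\,dW\Big\|^2_{L^q(\Omega)}\leq C_q\iint\|\phi_s(y)\|_{L^q(\Omega)}^2\,\lambda(dy)\,ds.
\end{equation}

\begin{lemma}\label{lem:conv}
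Let $q\geq16$, $T\leq2$ and $J=\int_0^T\sup_x\E|\phi_s(x)|^qds<\infty$. Then $S*\phi$ and $S\diamond\phi$ have paths in $C([0,T];\mcB)$, and
\[
\E\sup_{t\leq T}\big(\|S*\phi(t)\|_\infty^q+\|S\diamond\phi(t)\|_\infty^q\big)\leq C_qT^{q/4-3/2}J.
\]
The laws of their values at time $T$ are tight in $\mcB$ when $J$ stays bounded.
\end{lemma}

\begin{proof}
We use the factorization method \cite[Sec.~5.3]{DPZ}. For $\alpha\in\{\frac18,1\}$ put $R_\alpha z(t)=\int_0^t(t-s)^{\alpha-1}S_{t-s}z_s\,ds$. By \eqref{eq:ultra} and H\"older's inequality, $R_\alpha$ maps $L^q(0,T;\mcE_q)$ into $C([0,T];\mcB)$ with $\|R_\alpha\|^q\leq CT^{q\alpha-3/2}$. The map $z\mapsto R_\alpha z(T)$ is compact, since it is the norm limit of the integrals over $(0,T-\delta)$, and these factor through $S_\delta$. Now $S*\phi=R_1\phi$, and $S\diamond\phi$ is a constant multiple of $R_{1/8}Z$, where
\[
Z_t(x)=\int_0^t\!\!\int_\G(t-s)^{-1/8}\mathsf s_{t-s}(x,y)\phi_s(y)\,W(ds,dy).
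\]
By \eqref{eq:kernel}, \eqref{eq:BDG} and Young's inequality, $\E\int_0^T\|Z_t\|_q^q\,dt\leq CT^{q/8}J$.
\end{proof}

\subsection{Positivity}

Let $a,b,\varrho$ be bounded predictable random fields and let $v_0$ be a bounded Borel function. By Picard iteration, the equation
\begin{equation}\label{eq:lin}
v=Sv_0+S*(av+\varrho)+S\diamond(bv)
\end{equation}
has a unique solution whose pointwise moments are bounded on bounded time intervals.

\begin{prop}\label{prop:pos}
If $v_0\geq0$ and $\varrho\geq0$, then $v\geq0$ almost surely.
\end{prop}

The proof is in Appendix \ref{app:A}. In the next lemma it is important that no lower bound for $a$ enters the constants.

\begin{lemma}\label{lem:mom}
Let $a\leq\Lambda$, $|b|\leq\Lambda$ and $0<t_0\leq1$. If $v_0\geq0$ and $\varrho=0$, then, with $C$ depending on $\Lambda$ and $t_0$ but not on $a,b,v_0$,
\begin{equation}\label{eq:mom}
\E\|v_t\|_1\leq\e^{\Lambda t}\|v_0\|_1,\quad
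\E\sup_{t\leq2}\|v_t\|_\infty^{16}\leq C\|v_0\|_\infty^{16},\quad
\E\sup_{t_0\leq t\leq2}\|v_t\|_\infty^{16}\leq C\|v_0\|_1^{16}.
\end{equation}
If $v_0=0$ and $0\leq\varrho\leq1$, then $\E\|v_1\|_\infty^{16}\leq C$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:pos},
\begin{equation}\label{eq:ineq}
0\leq v\leq Sv_0+S*\varrho+\Lambda S*v+S\diamond(bv).
\end{equation}
Taking expectations gives the first estimate. Put $\omega(t,x)=\|v_t(x)\|^2_{L^{16}(\Omega)}$. For $\varrho=0$ and $t\leq2$, the Cauchy--Schwarz inequality and \eqref{eq:BDG} give
\[
\omega(t,x)\leq C(S_tv_0(x))^2+C\int_0^t\!\!\int_\G\mathsf s_{t-s}(x,y)^2\omega(s,y)\,\lambda(dy)\,ds.
\]
From \eqref{eq:kernel} and the singular Gronwall lemma we obtain
\begin{equation}\label{eq:omega}
\omega(t,x)\leq C\|v_0\|_\infty^2,\qquad\int_\G\omega(t,\cdot)\,d\lambda\leq Ct^{-1/2}\|v_0\|_1^2,\qquad\omega(t,x)\leq Ct^{-1}\|v_0\|_1^2.
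\end{equation}
For the third bound one uses the second bound and $\mathsf s_{t-s}^2\leq C/t$ when $s<t/2$, and then applies Gronwall's lemma to $t\sup_x\omega(t,x)$. For $v_0=0$ and $0\leq\varrho\leq1$ the same argument gives
\begin{equation}\label{eq:omega2}
\omega(t,x)\leq Ct^2.
\end{equation}
The remaining claims follow by applying Lemma \ref{lem:conv} to \eqref{eq:ineq}. For the last estimate in \eqref{eq:mom} we restart \eqref{eq:ineq} at time $t_0/2$ and use \eqref{eq:ultra} with $q=16$.
\end{proof}

We also need strict positivity, uniformly in the coefficients. The proof, given in Appendix \ref{app:B}, adapts the method of Mueller \cite{Mu91} so that it passes through the vertices.

\begin{prop}\label{prop:strict}
Let $\Lambda,\ve>0$ and let $O\subset\G$ be a Borel set with $\lambda(O)>0$. There is $\eta>0$ such that $\PP(\min_\G v_1\geq\eta)\geq1-\ve$ whenever $|a|,|b|\leq\Lambda$ and either
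\begin{enumerate}[(i)]
\item $v_0\geq0$, $\|v_0\|_1=1$ and $\varrho=0$, or
\item $v_0=0$ and $\varrho=\one_O$.
\end{enumerate}
\end{prop}

\section{Abstract results for order preserving Markov semigroups}\label{sec:abs}

Let $E$ be a linear sublattice of a separable space $L^1(\lambda)$, equipped with the $L^1$-norm $\|\cdot\|$, and put $I(\xi)=\int\xi\,d\lambda$. For a function $\varphi$ on $E$, let $|\varphi|_\infty$ be its supremum norm and $[\varphi]$ its Lipschitz constant. The bounded Lipschitz functions form a Banach space $\mcL$ with norm $\|\varphi\|_\mcL=|\varphi|_\infty+[\varphi]$.

Let $(X^\xi)_{\xi\in E}$ be a time homogeneous Markov family of continuous $E$-valued processes with $X_0^\xi=\xi$, all defined on one probability space. Let $(P_t)$ be its transition semigroup.

\begin{assum}\label{as:abs}$ $
\begin{enumerate}
\item If $\xi\leq\zeta$, then $X_t^\xi\leq X_t^\zeta$ almost surely.
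\item $\E\|X_t^\xi-X_t^\zeta\|\leq C_0\|\xi-\zeta\|$ for $t\leq1$, and $\E\|X_1^\xi-X_1^\zeta\|^2\leq C_0^2\|\xi-\zeta\|^2$.
\item The laws of $X_1^\xi$, $\xi\in E$, are tight, and $\sup_\xi\E\|X_1^\xi\|<\infty$.
\item For each $\ve>0$ there is a convex Borel set $B$ with $\sup_\xi\PP(X_1^\xi\notin B)\leq\ve$ and the following property. For $\xi\in B$ and $\theta\in(0,1]$ there are integrable $E$-valued random variables $Y^{\xi,\theta}$, and linear functionals $D_\xi$ on the Lipschitz functions, such that:
\begin{enumerate}
\item for each Lipschitz function $\varphi$ we have $|D_\xi\varphi|\leq C_B|\varphi|_\infty$ and, uniformly in $\xi\in B$,
\[
\E\varphi(Y^{\xi,\theta})=P_1\varphi(\xi)+\theta D_\xi\varphi+o(\theta),\qquad\theta\downarrow0;
\]
\item the quotients $U=(X_1^\zeta-X_1^\xi)/\|\zeta-\xi\|$ and $V=(Y^{\xi,\theta}-X_1^\xi)/\theta$ satisfy
\[
\alpha(R):=\sup\big(\E\|(U-RV)^+\|+\E\|(V-RU)^+\|\big)\to0,\qquad R\to\infty,
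\]
where the supremum is over $\theta\in(0,1]$ and distinct $\xi\leq\zeta$ in $B$.
\end{enumerate}
\end{enumerate}
\end{assum}

\begin{rem}
In applications $Y^{\xi,\theta}$ is the solution at time one after the noise has been shifted by $\theta$ in one positive direction. Then (4a) comes from Girsanov's theorem and (4b) from the strong maximum principle. The inequalities \eqref{eq:up} and \eqref{eq:low} below form an approximate Harnack inequality for gradients of increasing functions. We use it in the way such inequalities are used to contract cones \cite{Bi57}.
\end{rem}

Write $\varphi\prec\psi$ if both $\psi+\varphi$ and $\psi-\varphi$ are increasing. This relation is preserved by $P_t$. Since $\|\xi\vee\zeta-\xi\|+\|\xi\vee\zeta-\zeta\|=\|\xi-\zeta\|$, Lipschitz constants can be computed on ordered pairs. Hence
\begin{equation}\label{eq:prec}
\varphi\prec[\varphi]I,\qquad\text{and}\qquad\varphi\prec\psi\ \text{ implies }\ [\varphi]\leq[\psi].
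\end{equation}
If $\varphi$ is increasing, then for all $\xi,\zeta\in E$
\begin{equation}\label{eq:inc}
\varphi(\xi)-\varphi(\zeta)\leq\varphi(\xi\vee\zeta)-\varphi(\zeta)\leq[\varphi]\,\|(\xi-\zeta)^+\|.
\end{equation}

\begin{lemma}\label{lem:key}
Let Assumptions \ref{as:abs} hold. For each $\ve>0$ there are $\delta\in(0,1)$ and $C_\ve$ such that for all $\varphi\in\mcL$:
\begin{enumerate}
\item if $\varphi$ is increasing, then $[P_2\varphi]\leq\ve[\varphi]+C_\ve|\varphi|_\infty$;
\item if $\psi$ is Lipschitz and $\varphi\prec\psi$, then
$P_2\varphi\prec(1-\delta)P_2\psi+\big(\ve\delta[\psi]+C_\ve|\varphi|_\infty\big)I$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove the claims with $(3C_0+C_0^2)\ve$ in place of $\ve$. Take $B$ from Assumption (4) for the value $\ve^2/2$. Choose $R\geq1$ with $\alpha(R)\leq\ve$, then $R'\geq2$ with $\alpha(R')\leq\ve/R$, and put $\delta=1/(RR')$. For $\xi\leq\zeta$ write
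\[
\rho=\|\zeta-\xi\|,\qquad\Delta\varphi=P_1\varphi(\zeta)-P_1\varphi(\xi).
\]

Suppose first that $\xi,\zeta\in B$ and that $\rho$ is small. Let $\chi$ be increasing and Lipschitz. For $\theta=R\rho$ we have $X_1^\zeta-Y^{\xi,\theta}=\rho(U-RV)$, so \eqref{eq:inc} and Assumption (4) give
\begin{equation}\label{eq:up}
\Delta\chi\leq\rho\big(RD_\xi\chi+\ve[\chi]\big)+o(\rho).
\end{equation}
For $\theta=\rho/R'$ we have $Y^{\xi,\theta}-X_1^\zeta=\theta(V-R'U)$, and likewise
\begin{equation}\label{eq:low}
\Delta\chi\geq\delta\rho\big(RD_\xi\chi-\ve[\chi]\big)+o(\rho).
\end{equation}
If $\varphi\prec\psi$, apply \eqref{eq:low} to $\psi\mp\varphi$, whose Lipschitz constant is at most $2[\psi]$, and apply \eqref{eq:up} to $\psi$. By linearity of $D_\xi$,
\[
\Delta\psi\mp\Delta\varphi\geq\delta\Delta\psi-3\ve\delta\rho[\psi]-C_B\rho|\varphi|_\infty+o(\rho).
\]

Now let $\xi\leq\zeta$ in $B$ be arbitrary. Divide the segment between them into $k$ equal parts, add the inequalities for the parts and let $k\to\infty$. The error terms are uniform on $B$ and disappear. In the cases (1) and (2), respectively, we obtain
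\begin{align}
\Delta\varphi&\leq\big(\ve[\varphi]+RC_B|\varphi|_\infty\big)\rho,\label{eq:loc1}\\
|\Delta\varphi|&\leq(1-\delta)\Delta\psi+\big(3\ve\delta[\psi]+C_B|\varphi|_\infty\big)\rho.\label{eq:loc2}
\end{align}
For ordered pairs not contained in $B$, Assumptions (1) and (2) still give, respectively,
\begin{equation}\label{eq:loc3}
\Delta\varphi\leq C_0[\varphi]\rho,\qquad|\Delta\varphi|\leq\Delta\psi\leq(1-\delta)\Delta\psi+\delta C_0[\psi]\rho.
\end{equation}

Finally, let $\xi\leq\zeta$ in $E$. Apply these inequalities to the ordered pair $X_1^\xi\leq X_1^\zeta$ and take expectations. We need \eqref{eq:loc3} only on an event $\Omega'$ of probability at most $\ve^2$, and
\[
\E\big(\one_{\Omega'}\|X_1^\zeta-X_1^\xi\|\big)\leq C_0\ve\|\zeta-\xi\|
\]
by Assumption (2). Together with \eqref{eq:loc1} and \eqref{eq:loc2} on the complement of $\Omega'$, this proves both claims.
\end{proof}

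\begin{theo}\label{theo:grad}
Under Assumptions \ref{as:abs} there are $C_*,C,\gamma>0$ such that for all $t\geq0$, $\xi,\zeta\in E$ and $\varphi\in\mcL$,
\begin{align}
\E\|X_t^\xi-X_t^\zeta\|&\leq C_*\|\xi-\zeta\|,\label{eq:stable}\\
[P_t\varphi]&\leq C|\varphi|_\infty+C\e^{-\gamma t}[\varphi].\label{eq:grad}
\end{align}
\end{theo}

\begin{proof}
The functions $P_{2k}I$, $k\geq1$, are increasing, Lipschitz and uniformly bounded. Lemma \ref{lem:key}(1) with $\ve=\frac12$ gives $[P_{2k+2}I]\leq\frac12[P_{2k}I]+C$. By Assumption (2), there is therefore $C_*\geq\max\{1,C_0\}$ with $[P_tI]\leq C_*$ for all $t\geq1$. For such $t$,
\begin{equation}\label{eq:lattice}
\E\|X_t^\xi-X_t^\zeta\|\leq P_tI(\xi\vee\zeta)-P_tI(\xi\wedge\zeta),
\end{equation}
and \eqref{eq:stable} follows.

Now use Lemma \ref{lem:key}(2) with $\ve=1/(2C_*)$. Define
\[
\psi_0=[\varphi]I,\qquad\psi_{k+1}=(1-\delta)P_2\psi_k+\big(\ve\delta[\psi_k]+C_\ve|\varphi|_\infty\big)I.
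\]
By induction, $P_{2k}\varphi\prec\psi_k$. Each $\psi_k$ is a linear combination of $I,P_2I,\dots,P_{2k}I$ with nonnegative coefficients. If $s_k$ is the sum of these coefficients, then $[\psi_k]\leq C_*s_k$, and thus
\[
s_{k+1}\leq(1-\delta/2)s_k+C_\ve|\varphi|_\infty.
\]
By \eqref{eq:prec}, $[P_{2k}\varphi]\leq C_*(1-\delta/2)^k[\varphi]+2C_*C_\ve\delta^{-1}|\varphi|_\infty$. Assumption (2) covers the intermediate times.
\end{proof}

\begin{theo}\label{theo:decomp}
Under Assumptions \ref{as:abs} there are finitely many ergodic invariant probability measures $\nu_1,\dots,\nu_N$, $N\geq1$, and every invariant probability measure is a convex combination of them. There are $P_t$-invariant Lipschitz functions $\pi_k\colon E\to[0,1]$ with $\sum_k\pi_k=1$ and $\nu_k(\pi_k)=1$, and constants $C,\gamma>0$, such that
\begin{equation}\label{eq:gap}
\Big\|P_t\varphi-\sum_{k=1}^N\nu_k(\varphi)\pi_k\Big\|_\mcL\leq C\e^{-\gamma t}\|\varphi\|_\mcL,\qquad\varphi\in\mcL,\ t\geq0.
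\end{equation}
For each $\xi$ there is a random index $\iota(\xi)$ with $\pi_k(X_t^\xi)\to\one_{\{\iota(\xi)=k\}}$ almost surely. In particular $\PP(\iota(\xi)=k)=\pi_k(\xi)$.
\end{theo}

\begin{proof}
We use Hennion's theorem \cite{He93}. Let $T$ be a bounded operator on a Banach space which carries a second, weaker norm $|\cdot|$. Suppose that $T$ maps the unit ball to a $|\cdot|$-totally bounded set and that $\|T^k\varphi\|\leq R_k|\varphi|+r_k\|\varphi\|$. Then the essential spectral radius of $T$ is at most $\liminf r_k^{1/k}$.

By tightness, the Arzel\`a--Ascoli theorem and \eqref{eq:grad}, this applies to $P_1$ on the complexification of $\mcL$, with $|\cdot|=|\cdot|_\infty$. Moreover $(P_t)$ is bounded on $\mcL$. Hence $\mcL=\mcH\oplus\mcL_0$ with $P_t$-invariant closed subspaces, where $\mcH$ is the finite dimensional span of the eigenfunctions of $P_1$ with unimodular eigenvalues, and $P_t$ decays exponentially in norm on $\mcL_0$. Since $t\mapsto P_t\varphi(\xi)$ is continuous, $(P_t)$ is a bounded continuous matrix semigroup on $\mcH$. So $\mcH$ has a basis of functions satisfying $P_t\varphi=\e^{i\omega t}\varphi$ with $\omega\in\real$.

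We claim that $\omega=0$. The bounded martingale $\e^{-i\omega t}\varphi(X_t^\xi)$ has a limit $Z_\xi$, and $\PP(Z_\xi\neq0)>0$ for some $\xi$. For $k\geq1$ the function
\[
\varphi_k(\xi)=\E Z_\xi^k=\lim_{t\to\infty}\e^{-ik\omega t}P_t(\varphi^k)(\xi)
\]
belongs to $\mcL$ and satisfies $P_t\varphi_k=\e^{ik\omega t}\varphi_k$. It is not zero, because $\e^{-ik\omega t}\varphi_k(X_t^\xi)\to Z_\xi^k$ by the Markov property. If $\omega\neq0$, the $\varphi_k$ are infinitely many linearly independent elements of $\mcH$, which is impossible. Thus $P_t$ converges exponentially in operator norm to a projection $\Pi$ onto the space $\mcH$ of invariant functions.

We return to real functions. For $\varphi\in\mcH$ let $\varphi_\infty^\xi=\lim_t\varphi(X_t^\xi)$, so that $\varphi(\xi)=\E\varphi^\xi_\infty$. Define $\varphi\circ\psi=\Pi(\varphi\psi)$. The Markov property gives $(\varphi\circ\psi)^\xi_\infty=\varphi_\infty^\xi\psi_\infty^\xi$. Therefore $(\mcH,\circ)$ is a finite dimensional, commutative and associative real algebra with unit, in which a sum of squares vanishes only if all its terms do. Such an algebra is isomorphic to $\real^N$. Let $\pi_1,\dots,\pi_N$ be its minimal idempotents. The limits $(\pi_k)^\xi_\infty$ are the indicators of a partition of $\Omega$. This defines $\iota(\xi)$ and shows that $\pi_k\geq0$, $\sum_k\pi_k=1$ and $\sup\pi_k=1$.

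Write $\Pi\varphi=\sum_k\nu_k(\varphi)\pi_k$ with linear functionals $\nu_k$. By tightness, each functional $\varphi\mapsto\Pi\varphi(\xi)$ is given by an invariant probability measure. Since the $\pi_k$ are linearly independent, $\nu_k$ is a linear combination of such measures. Letting $\pi_k(\xi)\to1$, we see that $\nu_k$ is a probability measure. From $\Pi\pi_k=\pi_k$ we get $\nu_k(\pi_k)=1$, so the $\nu_k$ are mutually singular. Any invariant probability measure $\nu$ satisfies $\nu(\varphi)=\nu(\Pi\varphi)$, that is, $\nu=\sum_k\nu(\pi_k)\nu_k$. Hence the $\nu_k$ are exactly the extreme, that is ergodic, invariant measures.
\end{proof}

\section{The stochastic reaction-diffusion equation}\label{sec:srd}

\subsection{Preparatory results}

Define $f,\sigma\colon\G\times\real\to\real$ by $(f,\sigma)=(f_j,h_j)$ on the $j$th open edge and $(f,\sigma)=(0,g_i)$ in $\mv_i$.

\begin{assum}\label{as:net}$ $
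\begin{enumerate}
\item $f_j(x,\eta)=-a_j(x)\eta^{2k_j+1}+\sum_{l=0}^{2k_j}a_{j,l}(x)\eta^l$, with integers $k_j\geq1$, coefficients in $C[0,1]$, and $a_j>0$.
\item $\sigma$ is measurable and Lipschitz continuous in $\eta$ uniformly in $x$, and $\sigma(\cdot,0)$ is bounded.
\item There is a Borel set $O\subset\G$ with $\lambda(O)>0$ and $\inf_{O\times\real}|\sigma|>0$.
\end{enumerate}
\end{assum}

The set $O$ may be a single vertex. These assumptions hold for the rest of the section. We fix $\Lambda,\kappa>0$ such that $\Lambda$ bounds $|f(\cdot,0)|$, $|\sigma(\cdot,0)|$ and the Lipschitz constant of $\sigma$, and such that $\partial_\eta f_j\leq\Lambda-12\kappa\eta^2$. Then
\begin{equation}\label{eq:cubic}
f_j(x,\eta+s)-f_j(x,\eta)\leq\Lambda s-\kappa s^3,\qquad s\geq0.
\end{equation}
Allowing an additional bounded predictable drift $\varrho$, the mild form of \eqref{eq:net} is
\begin{equation}\label{eq:mild}
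X=S\xi+S*\big(f(X)+\varrho\big)+S\diamond\sigma(X).
\end{equation}
Our growth condition on $\sigma$ differs from that of \cite{KS21}, so we include a short proof of well-posedness. The pathwise bound in it is of the type used in \cite{Sa21}.

\begin{prop}\label{prop:wp}
For $\xi\in\mcB$, equation \eqref{eq:mild} has a unique solution $X^{\xi,\varrho}$ with continuous paths in $\mcB$. It is increasing in $\xi$ and in $\varrho$, and
\begin{equation}\label{eq:apriori}
\E\sup_{t\leq2}\|X_t^{\xi,\varrho}\|_\infty^q\leq C_q(1+\|\xi\|_\infty+\sup|\varrho|)^q,\qquad q\geq16.
\end{equation}
The solutions $X^\xi=X^{\xi,0}$ form a Feller family on $\mcB$, and \eqref{eq:mom} holds for $v=X^\zeta-X^\xi$ and all $\xi,\zeta\in\mcB$.
\end{prop}

\begin{proof}
If $f$ is truncated at $|\eta|=R$, Lemma \ref{lem:conv} and Picard iteration give a unique solution $X$. The truncated drift can be written as $f(0)+\Lambda X-aX$ with a bounded field $a\geq0$. Put
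\[
Z=S\xi+S*(f(0)+\Lambda X+\varrho)+S\diamond\sigma(X),\qquad z=\sup_{s\leq t}\|Z_s\|_\infty.
\]
On $[0,t]$ the functions $y=z\pm(X-Z)$ are, path by path, mild solutions of
\[
\dot y=\mcA y-ay+a(z\mp Z)-z\mcA\one,\qquad y(0)=z.
\]
Since $\mcA\one\leq0$, Proposition \ref{prop:pos} with $b=0$ gives $y\geq0$. Hence $\sup_{s\leq t}\|X_s\|_\infty\leq2z$. Lemma \ref{lem:conv} and Gronwall's lemma now give \eqref{eq:apriori} uniformly in $R$. Existence, uniqueness, uniqueness in law and the Markov property follow by localization.

The difference of two solutions solves \eqref{eq:lin}, where $a\leq\Lambda$ and $|b|\leq\Lambda$ are difference quotients of $f$ and $\sigma$. Replacing $a$ by $a\vee(-R)$ does not change this difference before a stopping time which tends to infinity with $R$. So Proposition \ref{prop:pos}, Lemma \ref{lem:mom} and Fatou's lemma prove the remaining claims for ordered data. In general we use $|X^\zeta-X^\xi|\leq X^{\xi\vee\zeta}-X^{\xi\wedge\zeta}$.
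\end{proof}

There is no reaction term in the vertices. The next barrier shows that they inherit the superlinear damping of the edges. Let $d(x)=x(1-x)$ on each edge, and let $\one_{\mathsf e}$ be the indicator of the union of the open edges.

\begin{lemma}\label{lem:barrier}
Let $\chi\in\mcB$ be affine on the edges with vertex values in $\{0,1\}$. Assume that $\chi\equiv1$ or that $M$ is diagonal. There is $\ve>0$ such that for all large $K$ the function
\[
\Theta(t,x)=\frac Kt+\frac K{d(x)+\ve t\chi(x)},\qquad0<t\leq1,
\]
satisfies $\partial_t\Theta\geq\mcA\Theta+(\Lambda+\Lambda\Theta-\kappa\Theta^3)\one_{\mathsf e}$ wherever it is finite.
\end{lemma}

\begin{proof}
Let $\ve\leq\frac12$. In a vertex $\mv$ with $\chi(\mv)=1$ we have $\partial_j(d+\ve t\chi)\geq\frac12$, and the contribution of $M$ is nonpositive. Hence
\[
\partial_t\Theta=-\frac{K(\ve+\ve^2)}{(\ve t)^2},\qquad\mcA\Theta\leq-\frac K{2(\ve t)^2}\sum_{j\in\Gamma(\mv)}\mu_jc_j(\mv).
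\]
This gives the claim in $\mv$ for small $\ve$. On the edges put $A=t^{-3}+(d+\ve t\chi)^{-3}$. For $K\geq1$ we have $|\partial_t\Theta|+|\mcA\Theta|+\Lambda+\Lambda\Theta\leq CKA$, whereas $\kappa\Theta^3\geq\kappa K^3A$.
\end{proof}

\begin{prop}\label{prop:verify}
We have $\sup_{\xi\in\mcB}\E\|X_1^\xi\|_\infty<\infty$, and Assumptions \ref{as:abs} hold for $E=(\mcB,\|\cdot\|_1)$.
\end{prop}

\begin{proof}
The two norms generate the same Borel sets on $\mcB$. Assumptions (1) and (2) are contained in Proposition \ref{prop:wp}.

To check (3), let $\xi\leq\zeta$ and $u(t)=\E(X_t^\zeta-X_t^\xi)$. By \eqref{eq:apriori}, \eqref{eq:cubic} and Jensen's inequality, $u=Su(0)+S*\phi$ with a bounded function $\phi\leq(\Lambda u-\kappa u^3)\one_{\mathsf e}$. Take $\Theta$ from Lemma \ref{lem:barrier} with $\chi\equiv1$. For small $\delta>0$, the function $\Theta(t+\delta)-u(t)$ solves on $[0,\frac12]$ a deterministic equation \eqref{eq:lin} with nonnegative initial value and source. Thus $u(\frac12)\leq\Theta(\frac12)$, and $\E\|X_{1/2}^\xi-X_{1/2}^0\|_1$ is bounded uniformly in $\xi\in\mcB$. By \eqref{eq:mom}, \eqref{eq:apriori} and the Markov property, so are $\E\|X_{3/4}^\xi\|_\infty$ and $\E\|X_1^\xi\|_\infty$. For $\xi$ in a ball of $\mcB$, the laws of $X_{1/4}^\xi$ are tight in $\mcB$ by Lemma \ref{lem:conv}, \eqref{eq:apriori} and the compactness of $S_{1/4}$. Hence the laws of all $X_1^\xi$ are tight in $\mcB$, and therefore in $E$.

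To check (4), let $B$ be a large ball of $\mcB$ and $Y^{\xi,\theta}=X_1^{\xi,\theta\one_O}$. Put
\[
\mathcal N=\int_0^1\!\!\int_O\frac{W(ds,dx)}{\sigma(x,X_s^\xi(x))},\qquad D_\xi\varphi=\E\big(\varphi(X_1^\xi)\mathcal N\big).
\]
The quadratic variation $\langle\mathcal N\rangle$ is bounded by a constant. By Girsanov's theorem, for every $\theta>0$ and every bounded measurable functional $\Phi$ on $C([0,1];\mcB)$,
\begin{equation}\label{eq:girs}
\E\Phi(X^{\xi,\theta\one_O})=\E\Big(\Phi(X^\xi)\exp\big(\theta\mathcal N-\tfrac12\theta^2\langle\mathcal N\rangle\big)\Big).
\end{equation}
The density equals $1+\theta\mathcal N+O(\theta^2)$ in $L^2(\Omega)$, uniformly in $\xi$. For Lipschitz $\varphi$, the variables $\varphi(X_1^\xi)$, $\xi\in B$, are bounded in $L^2(\Omega)$. This proves (4a).

The quotients $U$ and $V$ are the values at time one of solutions of \eqref{eq:lin} with data as in cases (i) and (ii) of Proposition \ref{prop:strict}. They are nonnegative, and bounded in $L^2(\Omega;\mcB)$ by Lemma \ref{lem:mom}. By \eqref{eq:apriori}, outside an event of arbitrarily small probability the coefficient $a$ is bounded on $[0,1]$ by a constant independent of $\xi,\zeta\in B$ and $\theta\leq1$. Truncating $a$ and using Proposition \ref{prop:strict}, we get
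\[
\sup\PP\big(\min U<\eta\ \text{ or }\ \min V<\eta\big)\to0,\qquad\eta\downarrow0.
\]
Since $(U-RV)^+\leq U\one_{\{\|U\|_\infty>R\min V\}}$, and similarly with $U$ and $V$ exchanged, (4b) follows from the Cauchy--Schwarz inequality.
\end{proof}

Our last preparation is a correlation inequality. For the stochastic heat equation on Euclidean space, see \cite[App.~A]{CKNP}.

\begin{prop}\label{prop:FKG}
If $\Phi$ and $\Psi$ are bounded, continuous and increasing on $C([0,T];\mcB)$, then $\operatorname{Cov}(\Phi(X^\xi),\Psi(X^\xi))\geq0$.
\end{prop}

\begin{proof}
By the martingale representation theorem, $\Phi(X^\xi)=\E\Phi(X^\xi)+\iint\phi\,dW$ for a predictable field $\phi$. Write $\sigma=\sigma(X^\xi)$ and put
\[
k=-\frac{\operatorname{sgn}\phi}{1+|\sigma|}\one_{\{\phi\sigma\leq0\}}.
\]
Then $0\leq\sigma k\leq1$. Under the Girsanov measure associated with $\theta k$, $\theta>0$, the process $X^\xi$ solves \eqref{eq:mild} with $\varrho=\theta\sigma k\geq0$. By Proposition \ref{prop:wp}, the mean of $\Phi(X^\xi)$ under this measure is at least $\E\Phi(X^\xi)$. Differentiation at $\theta=0$ gives $\E\iint\phi k\,d\lambda\,dt\geq0$, so $\phi=0$ almost everywhere on $\{\phi\sigma\leq0\}$. Thus $\phi$ has the strict sign of $\sigma$ wherever it does not vanish. The same holds for the integrand of $\Psi(X^\xi)$, and It\^o's isometry proves the claim.
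\end{proof}

\subsection{Main results}

Let $\mathcal W_1$ be the Wasserstein distance of order one on $(\mcB,\|\cdot\|_\infty)$. The notations $\mcL$ and $[\cdot]$ refer to the norm $\|\cdot\|_1$.

\begin{theo}\label{theo:main}
Under Assumptions \ref{as:net}, the transition semigroup of \eqref{eq:net} satisfies \eqref{eq:stable}, the gradient estimate \eqref{eq:grad} and all conclusions of Theorem \ref{theo:decomp}. In particular, there are only finitely many ergodic invariant measures $\nu_1,\dots,\nu_N$ on $\mcB$. Moreover, there are $C,\gamma>0$ such that
\begin{equation}\label{eq:W1}
\sup_{\xi\in\mcB}\mathcal W_1\Big(\operatorname{Law}(X_t^\xi),\sum_{k=1}^N\pi_k(\xi)\nu_k\Big)\leq C\e^{-\gamma t},\qquad t\geq1.
\end{equation}
\end{theo}

\begin{proof}
By Proposition \ref{prop:verify}, Theorems \ref{theo:grad} and \ref{theo:decomp} apply, and the $\nu_k$ have finite first moments in $\mcB$. Let $\varphi$ be $1$-Lipschitz for $\|\cdot\|_\infty$ with $\varphi(0)=0$. Then $\|P_1\varphi\|_\mcL\leq C$ by Proposition \ref{prop:verify} and \eqref{eq:mom}. Apply \eqref{eq:gap} to $P_1\varphi$ and use Kantorovich duality.
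\end{proof}

Let $\Sigma_k$ be the support of $\nu_k$ in $\mcB$. By continuity, $\pi_k=1$ on $\Sigma_k$. By the Feller property, a solution starting in $\Sigma_k$ stays there almost surely. Put
\[
\underline U_k(x)=\inf_{\xi\in\Sigma_k}\xi(x),\qquad\overline U_k(x)=\sup_{\xi\in\Sigma_k}\xi(x),\qquad H_k=\{\xi\in\mcB:\underline U_k\leq\xi\leq\overline U_k\ \lambda\text{-a.e.}\}.
\]
Let $\mcK_k$ be the support in $C([0,1];\mcB)$ of the stationary solution with marginal law $\nu_k$. For every $t\in[0,1]$, the set $\{u(t):u\in\mcK_k\}$ is a dense subset of $\Sigma_k$.

\begin{lemma}\label{lem:directed}
There is a sequence $(u^i)$ in $\mcK_k$, uniformly bounded from below, such that $u^i(t,x)\to\overline U_k(x)$ for all $t\in[0,1]$ and $x\in\G$. The symmetric statement holds for $\underline U_k$.
\end{lemma}

\begin{proof}
Take $\xi\in\Sigma_k$ and apply Proposition \ref{prop:FKG} to functionals of $(X^\xi_{t+s})_{s\in[0,1]}$. As $t\to\infty$, \eqref{eq:W1} and \eqref{eq:mom} show that the correlation inequality also holds for the stationary solution.

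For $u\in\mcK_k$ and $\ve>0$, the functional $\Phi_u(w)=(\ve-\sup_{t,x}(u-w)^+)^+$ is increasing and has positive mean. For $u,u'\in\mcK_k$ the product $\Phi_u\Phi_{u'}$ therefore has positive mean, so some $w\in\mcK_k$ satisfies $w\geq u\vee u'-\ve$. Let $(w^l)$ be dense in $\mcK_k$. By induction we find $u^i\in\mcK_k$ with $u^i\geq w^1\vee\dots\vee w^i-1/i$. Since $u^i(t)\leq\overline U_k$, this sequence has the required properties. For $\underline U_k$ we use decreasing functionals.
\end{proof}

\begin{theo}\label{theo:sync}
Under Assumptions \ref{as:net} there are $C,\gamma>0$ with the following properties.
\begin{enumerate}
\item We have $\pi_k=1$ on $H_k$, so the sets $H_k$ are pairwise disjoint. For $\xi,\zeta\in H_k$ and $t\geq1$,
\[
\E\|X_t^\xi-X_t^\zeta\|_\infty\leq C\e^{-\gamma t}\|\xi-\zeta\|_1.
\]
\item Let $Z^1,\dots,Z^N$ be stationary solutions with marginal laws $\nu_1,\dots,\nu_N$, driven by $W$ and with initial values independent of $W$. For every $\xi\in\mcB$, almost surely,
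\[
\lim_{t\to\infty}\e^{\gamma t}\big\|X_t^\xi-Z_t^{\iota(\xi)}\big\|_\infty=0.
\]
\end{enumerate}
\end{theo}

\begin{proof}
(1) By \eqref{eq:gap} applied to $P_1I$, the functions $P_tI$ converge exponentially in $\mcL$ to $J=\sum_l\nu_l(I)\pi_l$. Thus $J$ is increasing and Lipschitz, and equals $\nu_k(I)$ on $\Sigma_k$. Let $\xi\in H_k$. By \eqref{eq:inc}, Lemma \ref{lem:directed} and dominated convergence,
\[
J(\xi)\leq J(u^i(0))+[J]\,\|(\xi-u^i(0))^+\|_1\to\nu_k(I).
\]
The opposite inequality is proved symmetrically. So $J$ is constant on the lattice $H_k$, and \eqref{eq:lattice} gives
\begin{equation}\label{eq:contr}
\E\|X_t^\xi-X_t^\zeta\|_1\leq C\e^{-\gamma t}\min\{1,\|\xi-\zeta\|_1\},\qquad\xi,\zeta\in H_k,\ t\geq1.
\end{equation}
The estimate in the supremum norm follows from \eqref{eq:mom}. Taking $\zeta\in\Sigma_k$ in \eqref{eq:contr}, we get $\pi_k(\xi)=\E\pi_k(X_t^\xi)\to1$.

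(2) Fix $\zeta\in\Sigma_k$ and let $\operatorname{dist}$ refer to $\|\cdot\|_1$. The function $\varphi=\min\{\pi_k,\operatorname{dist}(\cdot,\Sigma_k)\}$ belongs to $\mcL$ and vanishes on every $\Sigma_l$. Hence $P_t\varphi\leq C\e^{-\gamma t}$. For $t\geq1$ put
\[
R_t=\one_{\{\iota(\xi)=k\}}\min\Big\{1,\sup_{2t+1\leq s\leq2t+2}\|X_s^\xi-X_s^\zeta\|_\infty\Big\}.
\]
On the one hand, $\E(R_t|\mathscr F_t)\leq\pi_k(X_t^\xi)$. On the other hand $X_t^\zeta\in\Sigma_k$, so \eqref{eq:mom}, \eqref{eq:stable} and \eqref{eq:contr} give
\[
\E(R_t|\mathscr F_t)\leq C\operatorname{dist}(X_t^\xi,\Sigma_k)+C\e^{-\gamma t}.
\]
Therefore $\E R_t\leq CP_t\varphi(\xi)+C\e^{-\gamma t}\leq C\e^{-\gamma t}$. Integrate in $\zeta$ with respect to $\nu_k$ and apply the Borel--Cantelli lemma along $t\in\frac12\mathbb N$. This proves the claim with a smaller $\gamma$.
\end{proof}

\subsection{Noise only in the vertices}

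In this case we can identify the ergodic measures.

\begin{assum}\label{as:vertex}
All $h_j$ vanish and $M$ is diagonal. There is a nonempty set $\V_*$ of \emph{noisy} vertices, in which $\inf|g_i|>0$. In the remaining \emph{silent} vertices, $g_i\equiv0$.
\end{assum}

\begin{defi}
An \emph{upper state} is a continuous function $\overline u\colon\G\to(-\infty,\infty]$ which is infinite exactly on $\V_*$, is $C^2$ along the edges up to their silent endpoints, and satisfies
\[
\mcA\overline u+f(\overline u)=0\quad\text{on }\G\setminus\V_*.
\]
In the silent vertices this is the stationary Kirchhoff law. A \emph{lower state} $\underline u$ is defined in the same way, with the value $-\infty$ on $\V_*$. A \emph{trap} is a pair $(\underline u,\overline u)$ of such states with $\underline u\leq\overline u$. It is \emph{minimal} if no other trap $(\underline w,\overline w)$ satisfies $\underline u\leq\underline w\leq\overline w\leq\overline u$.
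\end{defi}

These states are the network analogues of the large solutions of Keller and Osserman \cite{Ke57,Os57}. We need a maximum principle that holds path by path.

\begin{lemma}\label{lem:max}
Let Assumptions \ref{as:vertex} hold. Let $\Theta\colon[0,T]\times\G\to(-\infty,\infty]$ be continuous, and finite exactly on $[0,T]\times D$. On this set let $\Theta$ be $C^1$ in $t$, and $C^1$ and piecewise $C^2$ along the edges, with locally bounded derivatives. Assume that $\partial_t\Theta\geq\mcA\Theta+f(\Theta)$ holds $\lambda$-a.e.\ on $D\setminus\V_*$. If $\xi\leq\Theta(0)$ and almost surely $X^\xi\leq\Theta$ on $[0,T]\times\V_*$, then almost surely $X^\xi\leq\Theta$ on $[0,T]\times\G$. The symmetric statement holds for lower bounds.
\end{lemma}

\begin{proof}
The noise has finite rank in $\mcE_2$, so $X=X^\xi$ is a variational solution with paths in $L^2(0,T;H^1(\G))$. For test functions $\phi\in H^1(\G)$ vanishing on $\V_*$, almost every path satisfies
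\begin{equation}\label{eq:weak}
\frac d{dt}\langle X,\phi\rangle=-\mathfrak a(X,\phi)+\langle f(X),\phi\rangle.
\end{equation}
Put $w=X-\Theta-\ve\e^{\Lambda t}$. The set $\{w\geq0\}$ is a compact subset of $[0,T]\times(D\setminus\V_*)$. After multiplying by a spatial cutoff, we may thus test with $w^+$ and use the chain rule. On $\{w>0\}$ we have $f(X)-f(\Theta)\leq\Lambda w+\ve\Lambda\e^{\Lambda t}$. Also $\mathfrak a(X-\Theta,w^+)\geq0$. Hence $\frac d{dt}\|w^+\|_2^2\leq2\Lambda\|w^+\|_2^2$, and $w^+=0$. Let $\ve\downarrow0$.
\end{proof}

\begin{theo}\label{theo:class}
Let Assumptions \ref{as:net} and \ref{as:vertex} hold. For each $k$ the pair $(\underline U_k,\overline U_k)$ agrees $\lambda$-a.e.\ with a minimal trap, and this is a bijection between the ergodic invariant measures and the minimal traps. In particular, $N$ depends on the noise only through the set $\V_*$. The invariant measure is unique if and only if every lower state lies below every upper state.
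\end{theo}

\begin{proof}
Fix $k$ and write $U=\overline U_k$.

\emph{Step 1: $U$ is locally bounded off $\V_*$ and infinite on $\V_*$.} Let $\V_\infty=\{\mv\in\V_*:U(\mv)=\infty\}$. In Lemma \ref{lem:barrier} take $\chi=0$ on $\V_\infty$ and $\chi=1$ in the other vertices, and take $K$ larger than the values of $U$ on $\V_*\setminus\V_\infty$. For $\xi\in\Sigma_k$ the solution stays in $\Sigma_k$. By \eqref{eq:cubic}, Lemma \ref{lem:max} therefore applies to $\Theta(\cdot+\delta)$ on $[0,\frac12]$ for small $\delta$, and gives $X_{1/2}^\xi\leq\Theta(\frac12)$. Since $\nu_k$ is invariant, $U\leq\Theta(\frac12)$. Thus $U$ is locally bounded on $\G\setminus\V_\infty$.

Suppose that $\mv\in\V_*\setminus\V_\infty$. Take $\phi\in\mcD$ with $\phi(\mv)=1$ and support within distance $\frac12$ of $\mv$. Fix $\xi\in\Sigma_k$ and let $X^\theta$ solve \eqref{eq:mild} with $\varrho=\theta\one_{\{\mv\}}$, $\theta>0$. By \eqref{eq:girs} with $O=\{\mv\}$, this process stays in $\Sigma_k$ up to time one. Hence $X^\xi\leq X^\theta\leq U$. Consequently, the right-hand side of
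\[
\theta=\E\langle X_1^\theta-\xi,\phi\rangle-\E\int_0^1\big(\langle X_t^\theta,\mcA\phi\rangle+\langle f(X_t^\theta),\phi\rangle\big)dt
\]
is bounded uniformly in $\theta$. This contradiction shows that $\V_\infty=\V_*$.

\emph{Step 2: $U$ agrees a.e.\ with an upper state.} Let $\phi\in\mcD$ vanish near $\V_*$. By \eqref{eq:weak} and continuity, every $u\in\mcK_k$ satisfies
\[
\langle u(1)-u(0),\phi\rangle=\int_0^1\big(\langle u(t),\mcA\phi\rangle+\langle f(u(t)),\phi\rangle\big)dt.
\]
Insert the sequence from Lemma \ref{lem:directed}. By Step 1 and dominated convergence,
\[
\langle U,\mcA\phi\rangle+\langle f(U),\phi\rangle=0.
\]
By regularity for ordinary differential equations, $U$ agrees a.e.\ on the $j$th edge with a classical solution $\overline u_j$ which is $C^2$ up to the silent endpoints. For $\phi$ supported near a silent vertex $\mv_i$, integration by parts now gives
\[
\sum_{j\in\Gamma(\mv_i)}\mu_jc_j(\mv_i)\Big(\big(U(\mv_i)-\overline u_j(\mv_i)\big)\partial_j\phi(\mv_i)+\phi(\mv_i)\partial_j\overline u(\mv_i)\Big)+M_{ii}U(\mv_i)\phi(\mv_i)=0.
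\]
The numbers $\phi(\mv_i)$ and $\partial_j\phi(\mv_i)$ are arbitrary. This yields $\overline u_j(\mv_i)=U(\mv_i)$ and the Kirchhoff law. By continuity, every $\xi\in\Sigma_k$ satisfies $\xi\leq\overline u$ everywhere off $\V_*$. Since $U=\infty$ on $\V_*$, it follows that $\overline u$ tends to infinity there. Thus $\overline u$ is an upper state. By symmetry, $(\underline U_k,\overline U_k)$ agrees a.e.\ with a trap, which we call $T_k$.

\emph{Step 3: the bijection.} For any trap $(\underline u,\overline u)$, the set $F=\{\xi\in\mcB:\underline u\leq\xi\leq\overline u\}$ is closed and contains $\underline u\vee(\overline u\wedge0)$. It is invariant by Lemma \ref{lem:max}. By \eqref{eq:W1}, a nonempty closed invariant set contains some $\Sigma_l$. So every trap encloses some $T_l$, and every minimal trap is one of the $T_l$.

If a trap is enclosed by $T_k$, then so is the corresponding $T_l$. Then $H_l\subset H_k$, and $l=k$ by Theorem \ref{theo:sync}(1). Hence $T_k$ is minimal. The $T_k$ are distinct because the $H_k$ are disjoint.

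\emph{Step 4: uniqueness.} For all lower and upper states, the sets $\{\xi\geq\underline u\}$ and $\{\xi\leq\overline u\}$ are nonempty, closed and invariant. If $N=1$, both contain $\Sigma_1$, so $\underline u\leq\overline u$. Conversely, suppose that every lower state lies below every upper state, and let $T_k=(\underline u,\overline u)$ and $T_l=(\underline w,\overline w)$. Then $\underline u\vee\underline w\vee(\overline u\wedge\overline w\wedge0)$ belongs to $H_k\cap H_l$, so $k=l$.
\end{proof}

We finally consider the Allen--Cahn equation, that is,
\begin{equation}\label{eq:AC}
c_j=\mu_j=1,\qquad p_j=0,\qquad M=0,\qquad f_j(x,\eta)=\ell^2(\eta-\eta^3).
\end{equation}
In the stationary equation, $\ell>0$ plays the role of the edge length. Borrowing a term from \cite{Mo00}, we call a nonempty set $\mathsf C$ of silent vertices \emph{cohesive} if, at each vertex of $\mathsf C$, more than half of the edges lead to vertices of $\mathsf C$. There is no cohesive set exactly when all vertices can be reached from $\V_*$ by repeatedly adding a vertex at which at least half of the edges lead to vertices already reached. The mechanism behind part (1) below is the blocking of fronts at junctions, for which we refer to \cite{MJ} and the work of Jimbo and Morita cited there.

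\begin{theo}\label{theo:AC}
Let Assumptions \ref{as:net}, \ref{as:vertex} and \eqref{eq:AC} hold.
\begin{enumerate}
\item If $\G$ has $k$ pairwise disjoint cohesive sets, then $N\geq2^k$ for all large $\ell$.
\item If $\G$ is a tree without cohesive sets, then $N=1$ for all $\ell>0$.
\end{enumerate}
Thus on a tree the invariant measure is unique for all $\ell$ if and only if there is no cohesive set.
\end{theo}

\begin{proof}
(1) For small $\ve>0$ let $w_\pm$ solve $w''=w^3-w$ with $w_\pm(0)=0$ and $w_\pm'(0)=\pm(1\pm\ve)/\sqrt2$. The quantity $2(w')^2-(1-w^2)^2$ is conserved and equals $(1\pm\ve)^2-1$. Hence $w_+$ increases to $\infty$ at a finite point $y_+$, and $w_-$ decreases to a minimum in $(-1,0)$ at a finite point $y_-$. Extend $w_+$ by $\infty$ beyond $y_+$, and replace $w_-$ by the constant $w_-(y_-)$ beyond $y_-$.

Let $\ell>\max\{y_+,2y_-\}$ and let $\mathsf C$ be cohesive. Put $\Theta(x)=w_-(\ell\operatorname{dist}(x,\mathsf C))$ on the edges with both endpoints in $\mathsf C$, and $\Theta(x)=w_+(\ell\operatorname{dist}(x,\mathsf C))$ elsewhere. Then $\Theta=\infty$ in all vertices outside $\mathsf C$. Since $\eta-\eta^3<0$ on $(-1,0)$, we have $\Theta''+f(\Theta)\leq0$ a.e.\ on the edges where $\Theta$ is finite. By cohesiveness, $\sum_j\partial_j\Theta\leq0$ in each vertex of $\mathsf C$ if $\ve$ is small. By Lemma \ref{lem:max}, the sets $\{\xi\leq\Theta\}$ and $\{-\xi\leq\Theta\}$ are invariant.

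Let $\Theta_1,\dots,\Theta_k$ belong to the given cohesive sets. For $s\in\{\pm1\}^k$ the set
\[
F_s=\{\xi\in\mcB:s_i\xi\leq\Theta_i\text{ for all }i\}
\]
is closed and invariant. It contains $\sum_is_i(\Theta_i\wedge0)$, because $\Theta_l=\infty$ on $\{\Theta_i<0\}$ for $l\neq i$. The sets $F_s$ are pairwise disjoint, as each $\Theta_i$ is negative somewhere. Each of them carries an ergodic measure.

(2) List the noisy vertices first. Then list the silent ones so that at each of them at least half of the edges lead to earlier vertices. Since $\G$ is a tree, there is a function $z\in\mcB$, affine on the edges, which drops by one from the earlier to the later endpoint of each edge. The functions
\[
q_a=\tanh\big(\ell(z+a)/\sqrt2\big),\quad a\in\real,\qquad q_{-\infty}=-1,
\]
solve the stationary equation on the edges and satisfy $\sum_j\partial_jq_a\geq0$ in the silent vertices.

Let $\overline u$ be an upper state. At a minimum point its outgoing derivatives are nonnegative and have sum zero, so they all vanish. Since $\overline u''<0$ where $\overline u<-1$, this shows that $\overline u\geq-1$.

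Next, $\overline u\geq q_a$ implies $\overline u>q_a$. Indeed, at a contact point the outgoing derivatives of $\overline u-q_a$ are nonnegative and have nonpositive sum, so they vanish. By uniqueness for the ordinary differential equation, the contact set is open. It is also closed and misses $\V_*$, so it is empty.

Taking $a=-\infty$, we get $\min\overline u>-1$. The set $\{a\in\real:q_a\leq\overline u\}$ is therefore nonempty, closed and open. Letting $a\to\infty$, we conclude that $\overline u\geq1$. By symmetry all lower states are at most $-1$, and Theorem \ref{theo:class} gives $N=1$.
\end{proof}

\begin{rem}
On a star with silent centre, the criterion says that at least half of the leaves must be noisy. This may be compared with the linear result of \cite{FKS}, where the strong Feller property requires noise in all leaves but one. Part (1) also shows that $N$ can be arbitrarily large on trees with one noisy vertex, however strong the noise is.
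\end{rem}

\begin{rem}
In \eqref{eq:W1} one cannot use the total variation distance. Consider \eqref{eq:AC} on a path with two edges and noise only in the middle vertex. Then $N=1$, and $\nu_1$ is carried by the invariant subspace of even functions. If the odd part of $\xi$ is nonzero and nonnegative on one edge, then by the maximum principle $X_t^\xi$ is never even. So the law of $X_t^\xi$ is singular to $\nu_1$ for all $t$, and $P_t$ is not strong Feller.

Nor can Assumption \ref{as:net}(3) be dropped. Without noise, \eqref{eq:AC} on a cycle has a continuum of steady states for large $\ell$.
\end{rem}

\appendix

\section{Proof of Proposition \ref{prop:pos}}\label{app:A}

Let $(e_i)\subset\mcB$ be an orthonormal basis of $\mcE_2$, and let $W_i$ be the corresponding components of $W$. Put $\mcA_k=k(S_{1/k}-1)$, and let $v^{k,l}$ solve
\[
dv=(\mcA_kv+av+\varrho)\,dt+\sum_{i\leq l}bve_i\,dW_i,\qquad v(0)=v_0,
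\]
in $\mcE_2$. This process is the fixed point of the map which sends $\tilde v$ to the solution of
\[
dv=\big((a-k)v+kS_{1/k}\tilde v+\varrho\big)dt+\sum_{i\leq l}bve_i\,dW_i,\qquad v(0)=v_0.
\]
The map is a contraction for the norm $\sup_t\e^{-Kt}(\E\|v_t\|_2^2)^{1/2}$ if $K$ is large. For fixed $x\in\G$, the last equation is a scalar linear It\^o equation, and its source is nonnegative if $\tilde v\geq0$. By variation of constants the map preserves positivity. Hence $v^{k,l}\geq0$.

The contractions $\e^{t\mcA_k}$ converge strongly to $S_t$. By dominated convergence and Gronwall's lemma, $v_t^{k,l}\to v_t^l$ in $L^2(\Omega;\mcE_2)$, where $v^l$ solves \eqref{eq:lin} with the truncated noise. By \eqref{eq:kernel}, $\sum_i\|S_t(ue_i)\|_2^2\leq Ct^{-1/2}\|u\|_2^2$. Therefore
\[
\E\|v_t^l-v_t\|_2^2\leq C\int_0^t(t-s)^{-1/2}\E\|v_s^l-v_s\|_2^2\,ds+C\sum_{i>l}\int_0^t\E\|S_{t-s}(b_sv_se_i)\|_2^2\,ds.
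\]
The last term tends to zero boundedly as $l\to\infty$. The singular Gronwall lemma gives $v_t^l\to v_t$, so $v_t\geq0$. The claim follows because $v$ is continuous for $t>0$.\qed

\section{Proof of Proposition \ref{prop:strict}}\label{app:B}

We first treat case (i), with the final time $1$ replaced by any $T\in[\frac12,1]$. All constants are independent of $T$. Let $k$ be a large integer and $\tau=T/k^2$.

Divide each open edge into $k$ intervals of length $1/k$. These intervals and the vertices are called \emph{cells}. An interval is \emph{inner} if it is neither the first nor the last one of its edge. Write $Q\to Q'$ in the following two cases:
\begin{enumerate}[(a)]
\item $Q$ and $Q'$ are equal or adjacent inner cells of one edge;
\item $Q$ is a vertex, and $Q'$ is $Q$ or one of the two intervals nearest to $Q$ on an edge at $Q$.
\end{enumerate}

\begin{lemma}\label{lem:cells}
There is $c_0\in(0,1)$ such that, for all large $k$, the relation $Q\to Q'$ implies $S_\tau\one_Q\geq2c_0$ on $Q'$.
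\end{lemma}

\begin{proof}
If $Q=\{\mv\}$, then $S_t\one_Q(\mv)=\langle S_t\one_Q,\one_Q\rangle\geq\frac12$ for $t\leq\tau$ and large $k$. So we may assume that $Q'$ lies in an edge.

In the variables $s=t/\tau$ and $y=kx$, the function $S_t\one_Q\geq0$ solves on this edge an equation $\partial_su=Lu$, where $L=\alpha_2\partial_y^2+\alpha_1\partial_y+\alpha_0$. The coefficients and $1/\alpha_2$ are bounded uniformly in $k$. Let $y_0(s)$ be affine with $|y_0'|\leq3$, and put
\[
w=\tfrac1{16}-(y-y_0(s))^2,\qquad \psi=\e^{-Ks}(w^+)^2.
\]
Where $w>0$ we have
\[
(\partial_s-L)\psi\leq\e^{-Ks}\big(-Kw^2+Cw-\tfrac12\alpha_2\big).
\]
Thus $\psi$ is a weak subsolution for some $K$ independent of $k$.

Let $y_0(1)$ be any point of $Q'$. In case (a) let $y_0(0)$ be the midpoint of $Q$. In case (b), with the vertex at $y=0$, let $y_0(0)=-\frac14$. In both cases $\psi\leq S_t\one_Q$ at time zero and at the endpoints of the edge. The maximum principle gives $S_\tau\one_Q\geq\e^{-K}/256$ on $Q'$.
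\end{proof}

Let $\tilde v$ solve \eqref{eq:lin} with $\varrho=0$ and $\tilde v_0\geq0$. By Lemma \ref{lem:conv} and the first bound in \eqref{eq:omega},
\begin{equation}\label{eq:E1}
\E\|\tilde v_\tau-S_\tau\tilde v_0\|_\infty^{16}\leq C\tau^{7/2}\|\tilde v_0\|_\infty^{16}.
\end{equation}
For a cell $Q$ we have
\[
\langle\tilde v_\tau-S_\tau\tilde v_0,\one_Q\rangle=\int_0^\tau\langle a_s\tilde v_s,S_{\tau-s}\one_Q\rangle\,ds+\int_0^\tau\!\!\int_\G b_s\tilde v_s\,S_{\tau-s}\one_Q\,dW.
\]
Since $0\leq S_t\one_Q\leq1$, inequality \eqref{eq:BDG} and the second bound in \eqref{eq:omega} give
\begin{equation}\label{eq:E2}
\E|\langle\tilde v_\tau-S_\tau\tilde v_0,\one_Q\rangle|^{16}\leq C\tau^4\|\tilde v_0\|_1^{16}.
\end{equation}

Let $Q\to Q'$ and $0\leq i<k^2$. By Proposition \ref{prop:pos}, after time $i\tau$ the solution $v$ dominates the solutions of \eqref{eq:lin} restarted from $v_{i\tau}\one_{Q'}$ and from $(\inf_Qv_{i\tau})\one_Q$. Apply \eqref{eq:E2} to the first and \eqref{eq:E1} to the second, conditionally on $\mathscr F_{i\tau}$. By Lemma \ref{lem:cells} and the symmetry of $S_\tau$, with probability at least $1-Ck^{-7}$,
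\begin{equation}\label{eq:steps}
\langle v_{(i+1)\tau},\one_Q\rangle\geq c_0\langle v_{i\tau},\one_{Q'}\rangle\qquad\text{and}\qquad\inf_{Q'}v_{(i+1)\tau}\geq c_0\inf_Qv_{i\tau}.
\end{equation}
There are $O(k^3)$ triples $(Q,Q',i)$. We can therefore fix $k>n+3$ so large that all the inequalities \eqref{eq:steps} hold simultaneously with probability at least $1-\ve$.

On this event, lower bounds for the mass travel against the arrows and lower bounds for the infimum travel along them. In a vertex the two quantities coincide. On any cell $Q$, the mass is at least $\lambda(Q)$ times the infimum.

At time zero some cell has mass at least $1/(mk+n)$. Within $k$ steps this gives a lower bound in a vertex. From a vertex we reach any neighbouring vertex within $k$ steps: we pass to the second interval of the connecting edge by the infimum, and continue from there by the mass. Bounds in vertices and inner cells persist, because $Q\to Q$ for these cells. After $nk$ steps we thus have lower bounds in all vertices. After $k$ further steps we have lower bounds for the infimum on all inner cells, and the outer intervals are reached from their vertices in the last step. Consequently
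\[
\min_\G v_T\geq\frac1{mk+n}\Big(c_0\min_Q\lambda(Q)\Big)^{k^2}.
\]
This proves case (i).

In case (ii), Lemma \ref{lem:conv} and \eqref{eq:omega2} give $\E\|v_s-S*\one_O(s)\|_\infty^{16}\leq Cs^{16+7/2}$. Also $\|S*\one_O(s)\|_1\geq s\lambda(O)/2$ for small $s$. Hence there is $s\in(0,\frac12]$, independent of $a$ and $b$, such that $\|v_s\|_1\geq s\lambda(O)/4$ with probability at least $1-\ve/2$. After time $s$, the process $v$ dominates the solution without source that starts from $v_s$. It remains to apply case (i) conditionally on $\mathscr F_s$, with $T=1-s$ and $\ve/2$ in place of $\ve$.\qed

\end{document}
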